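\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\bD}{\bar\Delta}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\title{Counterexamples to the polyharmonic analogue\\ of Jiang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Jiang, a biharmonic map from a closed manifold into a
nonpositively curved manifold is harmonic. We show that this fails at every
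order $k\geq3$: for a suitable metric on the three-torus there is a
nonconstant $k$-harmonic map into the hyperbolic plane. We also construct
closed nonminimal $k$-harmonic submanifolds of closed negatively curved
manifolds, and discontinuous weakly $k$-harmonic maps into Cartan--Hadamard
manifolds.
\end{abstract}

\section{Introduction}

Let $\phi:(M,g)\to N$ be a smooth map between Riemannian manifolds, with
tension field $\tau=\operatorname{tr}\nabla d\phi$. Write
$\bD=\nabla^*\nabla$ for the rough Laplacian on $\phi^{-1}TN$. For $k\geq2$
the $k$-energy is
\[
E_k(\phi)=\frac12\int_M|\bD^{(k-2)/2}\tau|^2\,dv_g
\quad\text{or}\quad
E_k(\phi)=\frac12\int_M|\nabla\bD^{(k-3)/2}\tau|^2\,dv_g,
\]
according as $k$ is even or odd. Its critical points are the
\emph{$k$-harmonic maps}, and they include all harmonic maps. A submanifold is
$k$-harmonic if its inclusion is, for the induced metric. Higher-order energies
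go back to Eells and Sampson and to Eells and Lemaire \cite{EL}. Their version
agrees with $E_k$ when $k\leq3$, when $\dim M=1$, and when $N$ is flat; see
\cite{BMOR}.

The basic rigidity result for $k=2$ is due to Jiang \cite{Jiang}: \emph{if $M$
is closed and $N$ has nonpositive sectional curvature, every biharmonic map
$M\to N$ is harmonic.} Thus the bienergy has no critical points beyond those
of the Eells--Sampson theory \cite{ES}. Nakauchi, Urakawa and Gudmundsson
\cite{NUG} extended this to complete domains under finiteness assumptions.
Maeta, Nakauchi and Urakawa \cite{MNU} proposed the study of $k$-harmonic maps
into nonpositively curved manifolds, for which the first problem is the
following.

\begin{question}
Let $k\geq3$. Is every $k$-harmonic map from a closed manifold into a manifold
of nonpositive sectional curvature harmonic? Is this true at least for
isometric immersions?
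\end{question}

The known partial answers are affirmative. Euclidean targets are treated in
\cite{NU}. Closed triharmonic submanifolds of space forms of nonpositive
curvature are minimal \cite{Maeta,MNU}. In these space forms, Montaldo, Oniciuc
and Ratto \cite{MOR} proved minimality for $k$-harmonic hypersurfaces whose mean
curvature and norm of the second fundamental form are constant. For $k=3$ in
hyperbolic space, Fu and Yang \cite{FY} removed the second assumption.

For comparison, rigidity does fail on noncompact domains. Ou and Tang \cite{OT}
found nonminimal biharmonic hypersurfaces in an incomplete negatively curved
manifold. Fu, Luo and Yang \cite{FLY} recently found nonminimal $k$-harmonic
cones in Euclidean space for every $k\geq3$. Neither kind of example has a
closed counterpart, by Jiang's theorem and by integration by parts,
respectively. To our knowledge the Question was open for every $k\geq3$.

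Our first result gives a negative answer for the simplest curved target.

\begin{theorem}\label{thm:main}
For every $k\geq3$ there are a smooth Riemannian metric $g$ on the torus $T^3$
and a nonconstant smooth $k$-harmonic map $\phi:(T^3,g)\to\Hy^2$. This map is
not harmonic.
\end{theorem}

This decides the first part of the Question for every locally symmetric target.

\begin{corollary}\label{cor:sym}
Let $k\geq3$ and let $N$ be a complete connected locally symmetric space of
nonpositive curvature. All $k$-harmonic maps from closed manifolds into $N$ are
harmonic if and only if $N$ is flat.
\end{corollary}

Our second result answers the second part. For $k=3$ the target cannot have
constant curvature, by \cite{MNU}.

\begin{theorem}\label{thm:sub}
Let $k\geq3$. Suppose that either $M^n$ is a product of two spheres and
$d\geq n+2$, or $M^n$ is a sphere, $n\geq1$, and $d\geq n+1+n(n+3)/2$. Let $U$
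be a ball in a hyperbolic $d$-manifold $N$, which may be closed. Then $N$ has
metrics of negative sectional curvature, arbitrarily $C^1$-close to the
hyperbolic metric and equal to it outside $U$, for which $M$ embeds in $U$ as a
nonminimal $k$-harmonic submanifold. The induced metric is a product of round
metrics or a round metric, respectively.
\end{theorem}

The case $n=1$ gives closed curves. So the answer is also negative, at every
order $k\geq3$, for the original functionals of \cite{EL}.

Our third result concerns regularity. Bounded weakly harmonic maps into a
Cartan--Hadamard manifold are smooth \cite{HKW}. Identify such a target with
$\R^d$ by normal coordinates. We call a bounded map $u\in W^{k,2}_{\rm loc}$
\emph{weakly $k$-harmonic} if the first variation of $E_k$ along $u+t\varphi$
vanishes for all smooth compactly supported $\varphi$.

\begin{theorem}\label{thm:cone}
Let $k\geq3$ and $m>2k$. There are a Cartan--Hadamard manifold $N$, hyperbolic
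outside a compact set, and a nonconstant smooth map $\phi:\Sph^{m-1}\to N$ such
that $u(x)=\phi(x/|x|)$ is weakly $k$-harmonic on $\R^m$. In particular, $u$ is
discontinuous at the origin.
\end{theorem}

The method resembles that of \cite{FLY}. There the components of the map are eigenmaps
of a link, so each application of the Laplacian multiplies them by an explicit
factor, and a radius is tuned until one factor vanishes. For the circle of
radius $r$ in $\Hy^2$, parametrized by an eigenmap with eigenvalue $\lambda$,
the same procedure leads to the equation
\[
\lambda^k\sinh r\,\cosh^{2k-3}r\,\bigl(\cosh^2r+(k-1)\sinh^2r\bigr)=0,
\]
which has no root $r>0$. The reason is that the relevant eigenvalue
$\lambda\cosh^2r$ of $\bD$ increases with $r$. Our new step is to build a domain
on which this eigenvalue decreases over some range of radii. The equation then
acquires a root for each $k\geq3$. To keep the calculation finite we degenerate
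the domain to a weighted graph, in the spirit of Colin de Verdi\`ere
\cite{CdV}. Theorems~\ref{thm:sub} and \ref{thm:cone} use the block links and
the cone formula of \cite{FLY}, with the curvature of the target as the free
parameter.

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:sym}. Theorems~\ref{thm:sub} and \ref{thm:cone} are proved in
Section~\ref{sec:links}. Section~\ref{sec:examples} gives closed $k$-harmonic
curves in locally homogeneous three-manifolds.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout, $K=k-2$, $T_j=\bD^j\tau$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A map is $k$-harmonic if and only
if the field
\begin{equation}\label{eq:EL}
\tau_k=T_{K+1}-\sum_iR(T_K,d\phi\,e_i)d\phi\,e_i
-\sum_{a+b=K-1}\sum_iR(\nabla_{e_i}T_a,T_b)d\phi\,e_i
\end{equation}
vanishes. Here $(e_i)$ is an orthonormal frame of $M$, and $a,b\geq0$. This is
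Maeta's formula \cite{Maeta} (see also \cite[Section~2]{MOR}), with the even and
odd cases merged by the antisymmetry of $R$.

We begin by reducing \eqref{eq:EL} to ordinary differential equations. For
$x=(r,u_0,\dots,u_K)\in\R^k$ put $Sx=(u_0,\dots,u_K,0)$ and
\[
\begin{split}
F(x)=\Bigl(&\sinh r\cosh r,\ u_0\cosh^2r,\ \dots,\ u_{K-1}\cosh^2r,\\
&\qquad u_K\cosh2r+\sinh r\cosh r\sum_{a+b=K-1}u_au_b\Bigr).
\end{split}
\]
Note that $F(-x)=-F(x)$.

\begin{lemma}\label{lem:ode}
Let $\alpha,\mu,\nu$ be smooth positive functions of period $1$. Give
$T^3=(\R/2\Z)\times(\R/2\pi\Z)^2$ the metric
\[
g=\alpha\mu\,dt^2+\frac\mu\nu\,d\theta^2+\frac\nu\alpha\,dz^2 .
\]
Suppose that $x:\R\to\R^k$ satisfies
\begin{equation}\label{eq:ode}
-(x'/\alpha)'+\nu F(x)=\mu Sx,\qquad x(t+1)=-x(t).
\end{equation}
Then $\phi=(\cosh r,\sinh r\cos\theta,\sinh r\sin\theta)$, with $r=r(t)$, is a
$k$-harmonic map from $(T^3,g)$ to the hyperboloid $\Hy^2$.
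\end{lemma}

\begin{proof}
Write $s=\sinh r$ and $c=\cosh r$. The fields $e=(s,c\cos\theta,c\sin\theta)$
and $e^\perp=(0,-\sin\theta,\cos\theta)$ form an orthonormal frame along $\phi$,
and
\[
\partial_t\phi=r'e,\quad \partial_\theta\phi=se^\perp,\quad \nabla_te=0,\quad
\nabla_\theta e=ce^\perp,\quad \nabla_\theta e^\perp=-ce.
\]
The volume density of $g$ is $\mu$. Hence, for a function $u(t)$,
\[
\mu\tau=\bigl((r'/\alpha)'-\nu sc\bigr)e,\qquad
\mu\bD(ue)=\bigl(-(u'/\alpha)'+\nu c^2u\bigr)e.
\]
The first $k-1$ components of \eqref{eq:ode} therefore give $T_j=-u_je$ for
$0\leq j\leq K$. In $\Hy^2$ we have
$R(X,Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$, so only the
$\theta$-direction contributes to the curvature terms of \eqref{eq:EL}. We get
\[
-\mu\tau_k=\Bigl(-(u_K'/\alpha)'+\nu c^2u_K+\nu s^2u_K
+\nu sc\sum_{a+b=K-1}u_au_b\Bigr)e .
\]
This vanishes by the last component of \eqref{eq:ode}.
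\end{proof}

We next solve a discrete version of \eqref{eq:ode} with three sites $0,1,2$. Let
\[
\mathcal L=\begin{pmatrix}5&-4&1\\-4&8&-4\\1&-4&5\end{pmatrix}
\]
be the matrix of the positive definite form
$4(\xi_1-\xi_0)^2+4(\xi_2-\xi_1)^2+(\xi_2+\xi_0)^2$. Fix $\nu_1,\nu_2>0$, and
put $\nu_0=0$ and $\mathbf e=(1,0,0)$. For $\mathbf r=(r_0,r_1,r_2)$ set
\[
p_i=\nu_i\sinh r_i\cosh r_i,\qquad
D_1=\diag(\nu_i\cosh^2r_i),\qquad D_2=\diag(\nu_i\cosh2r_i).
\]
Given a radius $\rho\in\R$, consider the following equations for
$\mathbf r,\mathbf u_0,\dots,\mathbf u_K\in\R^3$ and $\Theta\in\R$, where
$\mathbf u_j=(u_{j,0},u_{j,1},u_{j,2})$:
\begin{equation}\label{eq:discrete}
\begin{aligned}
r_0=\rho,\qquad \mathcal L\mathbf r+(p_i)_i&=u_{0,0}\,\mathbf e,\\
(\mathcal L+D_1)\mathbf u_j&=u_{j+1,0}\,\mathbf e\qquad(0\leq j<K),\\
(\mathcal L+D_2)\mathbf u_K+\Bigl(p_i\sum_{a+b=K-1}u_{a,i}u_{b,i}\Bigr)_i
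&=\Theta\,\mathbf e .
\end{aligned}
\end{equation}
The unknown $\Theta$ measures the failure of the last equation at the site $0$.
A dot will denote $d/d\rho$, with $\nu_1,\nu_2$ fixed.

\begin{lemma}\label{lem:factor}
For each $\rho$, the system \eqref{eq:discrete} has a unique solution, and its
Jacobian there is invertible. Put $q=u_{0,0}$, and define $\mathbf y\in\R^3$ and
$\ell$ by
\[
(\mathcal L+D_1)\mathbf y=\ell\,\mathbf e,\qquad y_0=1 .
\]
Then $q$ and $\ell$ are smooth functions of $\rho$ that do not depend on $k$,
with $q(0)=0$, $\dot q>0$ and $\ell>0$. For $\rho>0$,
\begin{equation}\label{eq:factor}
\Theta=\frac12\,q^2\ell^K\Bigl(2\,\frac{\dot q}{q}+K\,\frac{\dot\ell}{\ell}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Rows $1$ and $2$ of the equation for $\mathbf r$ say that $(r_1,r_2)$ is a
critical point of the coercive, strictly convex function
$\langle\mathcal L\mathbf r,\mathbf r\rangle+\sum_i\nu_i\sinh^2r_i$. So they
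determine $(r_1,r_2)$, and row $0$ then determines $u_{0,0}$. In the same way,
rows $1$ and $2$ of the equation for $\mathbf u_j$ determine
$(u_{j,1},u_{j,2})$, and row $0$ determines $u_{j+1,0}$, or $\Theta$ if $j=K$.
In this order the Jacobian is block triangular. Each diagonal block is $\pm1$ or
a principal $2\times2$ submatrix of $\mathcal L+D_1$ or $\mathcal L+D_2$. This
proves the first assertion and smoothness in $\rho$.

For $\rho=0$ the solution is zero, so $q(0)=0$. Differentiating the equation for
$\mathbf r$ gives
\begin{equation}\label{eq:dot}
(\mathcal L+D_2)\dot{\mathbf r}=\dot q\,\mathbf e,\qquad \dot r_0=1 .
\end{equation}
Thus $\dot q=\langle(\mathcal L+D_2)\dot{\mathbf r},\dot{\mathbf r}\rangle>0$.
Likewise $\ell=\langle(\mathcal L+D_1)\mathbf y,\mathbf y\rangle>0$. Since
$\dot y_0=0$,
\begin{equation}\label{eq:ldot}
\dot\ell=\langle\dot D_1\mathbf y,\mathbf y\rangle=2\sum_ip_i\dot r_iy_i^2 .
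\end{equation}

Each iteration multiplies by $\ell$: by induction,
$\mathbf u_j=q\ell^j\mathbf y$ for $j<K$, and $u_{K,0}=q\ell^K$. Take the inner
product of the last equation of \eqref{eq:discrete} with $\dot{\mathbf r}$. By
\eqref{eq:dot},
\[
\Theta=\dot q\,q\ell^K+Kq^2\ell^{K-1}\sum_ip_i\dot r_iy_i^2 .
\]
Together with \eqref{eq:ldot}, this is \eqref{eq:factor}.
\end{proof}

The last factor in \eqref{eq:factor} is the one we shall make vanish.

\begin{lemma}\label{lem:sign}
There are $\nu_1,\nu_2>0$ such that, for every $K\geq1$, the function $\Theta$
takes both signs on $(0,\infty)$.
\end{lemma}

\begin{proof}
For any $\nu_1,\nu_2$ we have $\dot q/q\to+\infty$ as $\rho\to0^+$. Hence
$\Theta>0$ for small $\rho>0$.

Let $\Lambda$ be large, and take
\[
\rho=7\Lambda-1,\qquad \mathbf r=(7\Lambda-1,\ 3\Lambda,\ \Lambda).
\]
Then $\mathcal L\mathbf r=(24\Lambda-5,\ 4-8\Lambda,\ -1)$. Choose
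$\nu_1,\nu_2>0$ so that $p_1=8\Lambda-4$ and $p_2=1$. Then $\mathbf r$ solves the
first line of \eqref{eq:discrete}, with $q=24\Lambda-5$. At this value of
$\rho$, the equations for $\mathbf y$ and $\dot{\mathbf r}$ read
\begin{align*}
(8+p_1\coth3\Lambda)\,y_1-4y_2&=4,& -4y_1+(5+\coth\Lambda)\,y_2&=-1,\\
(8+2p_1\coth6\Lambda)\,\dot r_1-4\dot r_2&=4,&
-4\dot r_1+(5+2\coth2\Lambda)\,\dot r_2&=-1 .
\end{align*}
As $\Lambda\to\infty$, both $y_1$ and $\dot r_1$ are $O(1/\Lambda)$, while
$y_2\to-1/6$ and $\dot r_2\to-1/7$. Consequently
\[
\ell=5-4y_1+y_2\to\frac{29}6,\qquad
\dot q=5-4\dot r_1+\dot r_2\to\frac{34}7,\qquad
\dot\ell\to-\frac1{126},
\]
where the last limit uses \eqref{eq:ldot}. So $\dot q/q\to0$ and
$\dot\ell/\ell\to-1/609$. Fix $\Lambda$ so large that
$2\dot q/q+\dot\ell/\ell<0$. Then $\dot\ell<0$, and \eqref{eq:factor} gives
$\Theta(7\Lambda-1)<0$ for every $K\geq1$.
\end{proof}

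\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu_1,\nu_2$ from Lemma~\ref{lem:sign}, and choose $0<\rho_1<\rho_2$ with
$\Theta(\rho_1)\Theta(\rho_2)<0$. Let $I_1,\dots,I_6$ be disjoint closed
intervals in $(0,1)$, in increasing order. Choose smooth nonnegative functions
on $[0,1]$ as follows, and extend them periodically:
\begin{itemize}
\item $\hat\mu$ is supported in $I_1$ and has integral $1$;
\item $\hat\alpha$ is supported in $I_2\cup I_4\cup I_6$, with integrals
$\frac14,\frac14,1$ over these intervals;
\item $\hat\nu$ is supported in $I_3\cup I_5$, with integrals $\nu_1,\nu_2$.
\end{itemize}
Let $\mathbf b=(0,\dots,0,1)\in\R^k$. For a parameter $\varepsilon$, consider the
system
\begin{equation}\label{eq:first}
x'=(\hat\alpha+\varepsilon)v,\qquad
v'=(\hat\nu+\varepsilon)F(x)-(\hat\mu+\varepsilon)Sx-\Theta\,\hat\mu\,\mathbf b
\end{equation}
on $[0,1]$, with the conditions
\begin{equation}\label{eq:bc}
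x(1)=-x(0),\qquad v(1)=-v(0),\qquad r(0)=\rho .
\end{equation}
We regard \eqref{eq:bc} as $2k+1$ equations for the $2k+1$ unknowns
$(x(0),v(0),\Theta)$. By smooth dependence for ordinary differential equations,
they are smooth in the unknowns and in $(\varepsilon,\rho)$, also at
$\varepsilon=0$.

Suppose first that $\varepsilon=0$. Then $x$ changes only on $I_2,I_4,I_6$, and
$v$ changes only on $I_1,I_3,I_5$. Let $x_0,x_1,x_2$ be the values of $x$ on
$I_1,I_3,I_5$. The condition $x(1)=-x_0$ shows that the values of $v$ on
$I_2,I_4,I_6$ are
\[
4(x_1-x_0),\qquad 4(x_2-x_1),\qquad -(x_0+x_2).
\]
The condition $v(1)=-v(0)$ gives $v(0)=x_0+x_2$. Integrating the equation for
$v$ across $I_1$, $I_3$ and $I_5$, we obtain
\[
\sum_j\mathcal L_{0j}x_j=Sx_0+\Theta\mathbf b,\qquad
\sum_j\mathcal L_{ij}x_j+\nu_iF(x_i)=0\quad(i=1,2).
\]
Together with $r_0=\rho$, this is exactly \eqref{eq:discrete}, and the steps can
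be reversed. The same elimination identifies the two linearized problems. By
Lemma~\ref{lem:factor}, the problem \eqref{eq:first}--\eqref{eq:bc} with
$\varepsilon=0$ therefore has a nondegenerate solution for each $\rho$,
depending smoothly on $\rho$.

Apply the implicit function theorem along the compact interval
$[\rho_1,\rho_2]$. For small $\varepsilon>0$ we obtain solutions depending
continuously on $\rho$, with $\Theta_\varepsilon(\rho)\to\Theta(\rho)$
uniformly. Fix $\varepsilon>0$ with
$\Theta_\varepsilon(\rho_1)\Theta_\varepsilon(\rho_2)<0$, and choose
$\rho\in(\rho_1,\rho_2)$ with $\Theta_\varepsilon(\rho)=0$.

With $\Theta=0$, the system \eqref{eq:first} has smooth periodic coefficients and
is invariant under $(x,v)\mapsto(-x,-v)$. By \eqref{eq:bc}, the solution extends
smoothly to $\R$ with $x(t+1)=-x(t)$. It satisfies \eqref{eq:ode} for the
positive functions $\alpha=\hat\alpha+\varepsilon$, $\mu=\hat\mu+\varepsilon$
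and $\nu=\hat\nu+\varepsilon$. Lemma~\ref{lem:ode} now gives a $k$-harmonic map
$\phi$, which is nonconstant because $r(0)=\rho>0$.

Finally, $\phi$ is not harmonic. Otherwise the convex function
$\cosh r$ on $\Hy^2$ would pull back to a subharmonic, hence constant, function
on $T^3$. This is impossible, since $r(0)>0>r(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
If $N$ is flat, \eqref{eq:EL} becomes $\bD^{k-1}\tau=0$. On a closed domain
$\bD$ is self-adjoint, so $\bD\tau=0$ and $\nabla\tau=0$. Hence
$\int|\tau|^2=-\int\langle\nabla\tau,d\phi\rangle=0$.

If $N$ is not flat, its universal cover has a factor of noncompact type. It
therefore contains a complete totally geodesic plane of constant negative
curvature. By \eqref{eq:EL}, both $\tau_k=0$ and $\tau\not\equiv0$ are preserved
when the target metric is multiplied by a constant, and when the map is composed
with a totally geodesic isometric immersion. So Theorem~\ref{thm:main} applies.
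\end{proof}

\begin{remark}
For $k=2$ the term containing $\dot\ell$ is absent from \eqref{eq:factor}, and
$\Theta=q\dot q>0$, in agreement with Jiang's theorem. The sign change in
\eqref{eq:ode} is what makes $\dot\ell<0$ possible. It produces the entry $+1$
of $\mathcal L$, which allows $r_2>0$ to decrease while $r_0$ increases.
\end{remark}

\section{Closed submanifolds and cones}\label{sec:links}

Let $B$ be a surface with positive functions $f_1,f_2$. Consider the doubly
warped product
\[
N=B\times\Sph^{d_1}\times\Sph^{d_2},\qquad
g_N=g_B+f_1^2g_{\Sph^{d_1}}+f_2^2g_{\Sph^{d_2}},
\]
and write $H_i=\Hess f_i$. By the warped product formulas \cite{BO}, its
curvature operator is block diagonal. The blocks are the Gauss curvature of $B$
and
\begin{equation}\label{eq:curv}
-\frac{H_i}{f_i}\otimes1,\qquad
\frac{1-|\nabla f_i|^2}{f_i^2},\qquad
-\frac{\langle\nabla f_1,\nabla f_2\rangle}{f_1f_2},
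\end{equation}
acting on $TB\otimes T\Sph^{d_i}$, on $\Lambda^2T\Sph^{d_i}$ and on
$T\Sph^{d_1}\otimes T\Sph^{d_2}$, respectively.

Let $\phi_i:(L,h)\to\Sph^{d_i}$ be eigenmaps, that is, harmonic maps with
$|d\phi_i|^2=\lambda_i>0$ constant. For $p\in B$ define the block map
$\phi=(p,\phi_1,\phi_2):L\to N$. Given constants $\kappa_1,\kappa_2,\dots$,
define the following objects on $T_pB$:
\begin{gather*}
\mathcal AV=\sum_i\lambda_i\,df_i(V)\nabla f_i,\qquad
V_0=-\sum_i\lambda_if_i\nabla f_i,\qquad V_j=(\mathcal A+\kappa_j)V_{j-1},\\
w_i=f_iV_K-\sum_{a+b=K-1}df_i(V_a)V_b,\qquad
Z=V_{K+1}+\lambda_1H_1w_1+\lambda_2H_2w_2 .
\end{gather*}
The next lemma adapts the iteration formula of \cite[Lemma~2.1]{FLY} to this
target.

\begin{lemma}\label{lem:iterate}
If all $\kappa_j=0$, then $\tau_k(\phi)=Z$. If $\dim L=m-1$ and
$\kappa_j=2j(m-2-2j)$, then the map $u(s,x)=\phi(x)$ on the cone
$((0,\infty)\times L,\ ds^2+s^2h)$ satisfies $\tau_k(u)=s^{-2k}Z$.
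\end{lemma}

\begin{proof}
Regard $V\in T_pB$ as a field along $\phi$. Then
$\nabla_XV=\sum_if_i^{-1}df_i(V)\,d\phi_i(X)$. Since $\phi_i$ is harmonic, the
divergence of $d\phi_i$ with respect to the connection of $N$ is
$-\lambda_if_i\nabla f_i$. Hence $\tau=V_0$ and $\bD V=\mathcal AV$. For
$V,V'\in T_pB$, \eqref{eq:curv} gives
\begin{align*}
-\sum_lR(V,d\phi\,e_l)d\phi\,e_l&=\sum_i\lambda_if_iH_iV,\\
-\sum_lR(\nabla_{e_l}V',V)d\phi\,e_l&=-\sum_i\lambda_i\,df_i(V')H_iV .
\end{align*}
Substitution in \eqref{eq:EL} proves the first assertion.

On the cone, $\tau(u)=s^{-2}V_0$ and
\[
\bD(s^\gamma V)=s^{\gamma-2}\bigl(\mathcal A-\gamma(\gamma+m-2)\bigr)V .
\]
It follows that $T_j=s^{-2j-2}V_j$. Since $du(\partial_s)=0$, the curvature terms
are those above multiplied by $s^{-2}$. Thus every term of \eqref{eq:EL} carries
the factor $s^{-2k}$.
\end{proof}

Put
\[
\Pi_a(\lambda)=\lambda\prod_{j=1}^a(\lambda+\kappa_j),\qquad
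W_{ij}=\Pi_K(\lambda_j)+\sum_{a+b=K-1}\Pi_a(\lambda_i)\Pi_b(\lambda_j).
\]

\begin{proposition}\label{prop:bend}
Suppose that $\det(W_{ij})\neq0$. Let $b_1,b_2>0$, and let $U$ be a ball in
$\Hy^d$, where $d=d_1+d_2+2$. There are metrics of negative sectional curvature
on $\Hy^d$, arbitrarily $C^1$-close to the hyperbolic metric and equal to it
outside a compact subset of $U$, with the following property. On an open subset
of $U$ the metric is a doubly warped product as above, and $Z=0$ at a point $p$
where $(f_1,f_2)$ is a positive multiple of $(b_1,b_2)$.
\end{proposition}

\begin{proof}
Use the hyperboloid model, with $U$ centered at $(1,0,0)$. Points with nonzero
second and third components have the form $(f_0,f_1\omega_1,f_2\omega_2)$ with
$\omega_i\in\Sph^{d_i}$ and $f_i>0$. This exhibits the metric as a doubly warped
product over a quadrant $B\subset\Hy^2$, with
\[
H_i=f_ig_B,\qquad \langle\nabla f_i,\nabla f_j\rangle=\delta_{ij}+f_if_j .
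\]
At the point $p$ where $f_i=\varepsilon b_i$, induction on $a$ gives
\[
df_j(V_a)=-\varepsilon b_j\Pi_a(\lambda_j)+O(\varepsilon^3),\qquad
df_j(w_i)=-\varepsilon^2b_ib_jW_{ij}+O(\varepsilon^4).
\]
Fix $\varepsilon>0$ so small that $w_1,w_2$ are linearly independent and the
fiber over $p$ lies in $U$.

Choose $y\in T_pB$ with $\langle y,w_1\rangle=1$ and $\langle y,w_2\rangle=-1$.
For large $t$, the vectors $z_1=ty$ and $z_2=-V_{K+1}-ty$ satisfy
$\langle z_i,w_i\rangle>0$. Let $P_i$ be the orthogonal projection onto
$w_i^\perp$. The symmetric operators
\[
Q_i=\frac{z_i\otimes z_i}{\lambda_i\langle z_i,w_i\rangle}+P_i
\]
are positive definite, and
\begin{equation}\label{eq:Q}
V_{K+1}+\lambda_1Q_1w_1+\lambda_2Q_2w_2=0 .
\end{equation}

We now change $H_i(p)$ into $Q_i$ by the usual logarithmic cutoff (compare
\cite{BH}). For small $\delta>0$, choose a smooth $\beta:[0,\infty)\to[0,1]$
that equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies
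$|\sigma\beta'(\sigma)|+|\sigma^2\beta''(\sigma)|\leq\delta$. In normal
coordinates $\xi$ at $p$, put
\[
\tilde f_i=f_i+\tfrac12\,\beta(|\xi|)\,\bigl\langle(Q_i-H_i(p))\xi,\xi\bigr\rangle .
\]
Then $\|\tilde f_i-f_i\|_{C^1}=O(\delta)$, and for $|\xi|\leq\delta$,
\[
\Hess\tilde f_i=(1-\beta)H_i(p)+\beta Q_i+O(\delta).
\]
So $\Hess\tilde f_i$ is positive definite for small $\delta$. The last two
expressions in \eqref{eq:curv} change from $-1$ by $O(\delta)$. Hence the new
curvature operator is negative definite.

The vectors $V_j$ and $w_i$ depend only on the $1$-jets of $f_1,f_2$ at $p$,
which are unchanged. Since $\Hess\tilde f_i(p)=Q_i$, \eqref{eq:Q} gives $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $\kappa_j=0$. Then
$W_{ij}=\lambda_j\sum_{a=0}^K\lambda_i^a\lambda_j^{K-a}$, and
\[
\det(W_{ij})=\lambda_1\lambda_2\Bigl[(K+1)^2(\lambda_1\lambda_2)^K
-\Bigl(\sum_{a=0}^K\lambda_1^a\lambda_2^{K-a}\Bigr)^2\Bigr].
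\]
For $K\geq1$ and $\lambda_1\neq\lambda_2$ this is negative, by the inequality
of arithmetic and geometric means.

If $M$ is a product of spheres, write
$M=\Sph^{n_1}(b_1)\times\Sph^{n_2}(b_2)$, with radii chosen so that the numbers
$\lambda_i=n_i/b_i^2$ are distinct. Let $\phi_i$ be the projections, rescaled to
unit spheres. If $M=\Sph^n$, let $b_1=b_2=1$, let $\phi_1$ be the identity, and
let $\phi_2$ be the standard eigenmap given by the $n(n+3)/2$ spherical harmonics
of degree two. It is a homothetic immersion, and
$\lambda_1=n\neq2(n+1)=\lambda_2$. In both cases, compose $\phi_2$ with an
equatorial inclusion so that $d_1+d_2+2=d$.

After shrinking $U$, we may identify it with a ball in $\Hy^d$. By
Proposition~\ref{prop:bend} and Lemma~\ref{lem:iterate}, $\phi$ is $k$-harmonic
for the modified metric. It is an embedding, and its induced metric is a constant
multiple of the metric of $M$. Such a rescaling of the domain preserves
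\eqref{eq:EL} up to a constant factor. Finally $\tau=V_0\neq0$, because
$\nabla f_1$ and $\nabla f_2$ are independent at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take $L=\Sph^{m-1}$ and $\kappa_j=2j(m-2-2j)$. Let $\phi_1$ be the identity, and
let $\phi_2$ be a standard eigenmap of high degree. As polynomials in
$\lambda_2$, the entries $W_{11},W_{22},W_{12},W_{21}$ have degrees
$0,K+1,K+1,K$. The leading coefficients of $W_{12}$ and $W_{21}$ are $1$ and
$\lambda_1$. Since $K\geq1$,
\[
\det(W_{ij})=-\lambda_1\lambda_2^{2K+1}+O(\lambda_2^{2K}),
\]
which is nonzero when the degree is large. Proposition~\ref{prop:bend}, with
$b_1=b_2=1$, gives a Cartan--Hadamard manifold $N$. By Lemma~\ref{lem:iterate},
$u(x)=\phi(x/|x|)$ is $k$-harmonic on $\R^m\setminus\{0\}$.

We have $|\nabla^ju|\leq C_j|x|^{-j}$, so $u\in W^{k,2}_{\rm loc}$ for $m>2k$.
Let $\varphi$ be a test function. Let $\chi_\delta$ be a cutoff that equals $1$
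on $B_\delta$, is supported in $B_{2\delta}$, and satisfies
$|\nabla^j\chi_\delta|\leq C_j\delta^{-j}$. The first variation in the direction
$(1-\chi_\delta)\varphi$ is zero.

In coordinates, the density of $E_k$ is a sum of products of derivatives of $u$
of total order $2k$, with coefficients that are smooth functions of $u$. Hence
the first variation in the direction $\chi_\delta\varphi$ is at most
\[
C\int_{B_{2\delta}}|x|^{-2k}\,dx=O(\delta^{m-2k})
\]
in absolute value. Letting $\delta\to0$ shows that $u$ is weakly $k$-harmonic.
\end{proof}

\section{Examples in dimension three}\label{sec:examples}

For curves, the target can be three-dimensional and locally homogeneous.
Polyharmonic helices in other homogeneous three-manifolds were studied in
\cite{MP,MR}. Our target is one of the negatively curved solvable groups of
Heintze \cite{Heintze}.

\begin{example}
On $\R\times\R^2$ take the metric $dr^2+|e^{rA}dx|^2$, where
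\[
A=\begin{pmatrix}1&1/198\\-1/198&1/100\end{pmatrix}.
\]
The translations in $x$ and the maps $(r,x)\mapsto(r+s,e^{-sA}x)$ are
isometries, so the metric is homogeneous and complete. In the orthonormal frame
dual to $e^{rA}dx$, the levels $r=\text{const}$ are flat and have the parallel
shape operator $A_0=\diag(1,1/100)$.

By the Gauss, Codazzi and Riccati equations, the curvature operator equals
$-\det A_0$ on the level plane and $-\mathcal N$ on $\partial_r\wedge\R^2$, with
no mixed terms. Here
\[
\mathcal N=A^{\mathsf T}A_0+A_0A-A_0^2
=\begin{pmatrix}1&1/200\\1/200&10^{-4}\end{pmatrix}.
\]
This matrix is positive definite, so the curvature is negative.

Consider the constant speed curve $\gamma(t)=(0,tw)$ with $w\neq0$. Put
$h=\langle A_0w,w\rangle>0$ and $\ell=|A_0w|^2>0$. Then $\tau=-h\,\partial_r$,
$\nabla_t\partial_r=A_0w$ and $\bD\partial_r=\ell\,\partial_r$. Hence
$T_j=-h\ell^j\partial_r$, and \eqref{eq:EL} factors as
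\[
\tau_k=-h\ell^{K-1}\Bigl[\ell\bigl(\ell+\langle\mathcal Nw,w\rangle\bigr)
+Kh\,\langle\mathcal Nw,A_0w\rangle\Bigr]\partial_r .
\]
The bracket equals $2+K$ at $w=(1,0)$ and $510-1376.86\,K$ at $w=(1,-400)$. For
every $k\geq3$ it therefore vanishes at some $w$ on the segment joining these
two vectors. In the quotient by the translation $x\mapsto x+w$, the curve
$\gamma$ is closed, $k$-harmonic and not a geodesic.
\end{example}

\begin{remark}
The maps of Theorem~\ref{thm:main} are not immersions, and the targets in
Theorem~\ref{thm:sub} do not have constant curvature. Our results do not decide
whether, for $k\geq4$, a hyperbolic manifold can contain a closed nonminimal
$k$-harmonic submanifold. Nor do we claim that the singular maps of
Theorem~\ref{thm:cone} minimize $E_k$.
\end{remark}

\end{document}
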